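# The Banach–Mazur distance to spaces with numerical index one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kadets, Martín and Payá asked how far an $n$-dimensional normed space can be from the set of spaces with numerical index one. We show that the answer is $\sqrt n$ up to logarithmic factors, for both real and complex scalars. More precisely, every $n$-dimensional space lies within distance $C\sqrt n\log^3 n$ of a Hanner space. The same bound holds for the distance between any two real spaces with numerical index one and a 1-unconditional basis.

## 1. Introduction

A normed space $X$ over $\mathbb K\in\{\mathbb R,\mathbb C\}$ has **numerical index one** if every operator $T$ on $X$ satisfies
$$\|T\|=\sup\{|f(Tx)| : \|x\|=\|f\|=f(x)=1\}.$$
In finite dimensions this is a very rigid property. By a theorem of McGregor [16], it is equivalent to
$$|f(x)|=1\quad\text{for all extreme points $x$ of $B_X$ and $f$ of $B_{X^*}$},\tag{1.1}$$
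where $B_X$ is the unit ball. Over $\mathbb R$, these unit balls are the centrally symmetric 2-level polytopes.

We write $\mathcal N_n$ for the set of $n$-dimensional normed spaces over $\mathbb K$, equipped with the **Banach–Mazur distance** $d(X,Y)=\inf\|T\|\|T^{-1}\|$. Let $\mathcal M_n\subset\mathcal N_n$ consist of the spaces with numerical index one. In their survey [11], Kadets, Martín and Payá raised two questions about the position of $\mathcal M_n$.

**Problem 1.** *How large can the distance from a space in $\mathcal N_n$ to the set $\mathcal M_n$ be?*

**Problem 2.** *What is the diameter of $\mathcal M_n$? Is it close to the diameter of $\mathcal N_n$?*

For Problem 1, Oikhberg [17] showed that $\ell_2^n$ has distance at least $cn^{1/4}$ from $\mathcal M_n$. The only upper bounds we know of come from the distance to the single space $\ell_\infty^n\in\mathcal M_n$; see [7], and [6] for recent progress. This route cannot lead to an exponent below $5/9$, by Tikhomirov's lower bound [22] for the real cube. For comparison, $\mathcal N_n$ has diameter of order $n$ by Gluskin's theorem [8].

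Our main result answers Problem 1 up to logarithmic factors. Throughout, $n\ge3$, and $c,C$ denote positive absolute constants that may change from line to line.

**Theorem 3.** *Over both $\mathbb R$ and $\mathbb C$,*
$$c\sqrt{n/\log n}\ \le\ \sup_{X\in\mathcal N_n}\ \inf_{Y\in\mathcal M_n}d(X,Y)\ \le\ C\sqrt n\,\log^3n .$$

For the upper bound a small part of $\mathcal M_n$ suffices. A **Hanner space** is obtained from copies of $\mathbb K$ by repeated $\ell_1$-sums and $\ell_\infty$-sums. Both operations preserve (1.1), so Hanner spaces have numerical index one.

**Theorem 4.** *For every $X\in\mathcal N_n$ there is a Hanner space $H$ with $d(X,H)\le C\sqrt n\log^3n$. One can take for $H$ an $\ell_\infty$-sum of at most $C\log n$ spaces, each an $\ell_1$-sum of spaces $\ell_\infty^k$.*

To prove Theorem 4, we put $X$ in John's position and split it into $O(\log n)$ orthogonal blocks. On each block the Gaussian averages of the norm and of the dual norm have a small product. A random rotation then maps the block onto a Hanner space of suitable shape. The blocks are spectral subspaces of an operator $u$ at which the gradient of the Gaussian average is a weighted inverse of $u$. The weights depend on the spectrum of $u$ itself, and we obtain $u$ from Brouwer's fixed point theorem.

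We solve Problem 2, again up to logarithmic factors, only for real spaces with a 1-unconditional basis. For a graph $\Gamma$ on $[n]$, let $X_\Gamma$ be $\mathbb R^n$ with the norm $\max_Q\sum_{i\in Q}|x_i|$, where $Q$ runs over the cliques of $\Gamma$. Reisner [20] showed that every real space in $\mathcal M_n$ with a 1-unconditional basis is isometric to $X_\Gamma$ for a perfect graph $\Gamma$.

**Theorem 5.** *If $\Gamma$ and $\Gamma'$ are perfect graphs on $n$ vertices, then $d(X_\Gamma,X_{\Gamma'})\le C\sqrt n\log^3n$.*

The exponent is optimal because $d(\ell_1^n,\ell_\infty^n)\ge c\sqrt n$. For arbitrary pairs of spaces with 1-unconditional bases, Lindenstrauss and Szankowski [14] proved a bound $n^{\gamma+o(1)}$ with $\gamma\le2/3$; see also [12, §8].

**Remark 6 (Constant weights).** With constant weights, our operator gives the classical $\ell$-position of Lewis [13] and Figiel–Tomczak-Jaegermann [5]. Combining two Euclidean structures with random rotations is also an established technique; compare Bourgain–Milman [2]. The $\ell$-position, however, only gives a distance of about $n/\sqrt m$ on a block of dimension $m$, which is too much when $m$ is small. The new ingredient is to give more weight to sparsely populated parts of the spectrum.

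### 1.1. Overview

Section 2 collects the facts on Gaussian averages that we need. Section 3 proves Theorem 4 and with it the upper bound of Theorem 3. The lower bound is a counting argument, given in Section 4. Section 5 proves Theorem 5 and can be read independently.

## 2. Basic facts about Gaussian averages

Let $X=(\mathbb K^n,\|\cdot\|)$. We write $|\cdot|$ for the Euclidean norm, $B_2$ for its unit ball, and $\|y\|_*=\max_{\|x\|\le1}|\langle x,y\rangle|$ for the dual norm. We abbreviate $L:=\log n>1$.

Let $G$ be a standard Gaussian vector in $\mathbb K^n$, normalized by $\mathbb E\,GG^*=I$. For an $n\times n$ matrix $u$ set
$$\ell(u):=(\mathbb E\|uG\|^2)^{1/2},\qquad \ell_*(u):=(\mathbb E\|uG\|_*^2)^{1/2}.$$
For a compact set $A\subset\mathbb K^m$ that is invariant under unimodular scalars, set
$$R(A):=\max_{a\in A}|a|,\qquad w(A):=\mathbb E\max_{a\in A}|\langle a,G\rangle|,$$
where $G$ is now standard Gaussian in $\mathbb K^m$.

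**Lemma 7** (see [18, Ch. 2–3] and [23])**.**

1. *(Ideal property) We have $\ell(ua)\le\ell(u)\|a\|_{\rm op}$, and likewise for $\ell_*$. In particular, $\|u\xi\|\le\ell(u)$ whenever $|\xi|=1$.*
2. *(Pisier) Let $Y$ be a real normed space of dimension $N$ and $\gamma$ a standard Gaussian measure. The projection of $L_2(\gamma;Y)$ onto the linear functions, that is, onto Hermite degree one, has norm at most $C\log(N+1)$.*
3. *(Chevet; Benyamini–Gordon [1]) If $U$ is a Haar distributed orthogonal or unitary $m\times m$ matrix, then*
$$\mathbb E\max_{a\in A,\,b\in B}|\langle Ua,b\rangle|\le\frac C{\sqrt m}\big(R(A)w(B)+w(A)R(B)\big).$$

We regard matrices as a real Euclidean space with inner product $\operatorname{Re}\operatorname{tr}(a^*b)$. Let $\nabla(u)$ denote the gradient of the convex function $\frac12\ell^2$ at $u$.

**Proposition 8.** *On the invertible matrices, $\nabla(u)$ exists and is continuous. Moreover:*

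1. *$u^*\nabla(u)$ is self-adjoint with trace $\ell(u)^2$;*
2. *$|\xi^*\nabla(u)\xi|\le\|\xi\|\,\ell(u)$ whenever $|\xi|=1$;*
3. *$\ell_*(\nabla(u))\le CL\,\ell(u)$.*

*Proof.* Let $J$ be the real gradient of $\frac12\|\cdot\|^2$. It exists almost everywhere and satisfies $\|J(y)\|_*=\|y\|$. If $u$ is invertible, then $uG$ has a density, and dominated convergence gives
$$\nabla(u)=\mathbb E\big[J(uG)\,G^*\big].$$
A convex function that is differentiable on an open set has a continuous gradient there.

For (1), differentiate the identity $\ell(ue^{ta})=\ell(u)$ for skew-adjoint $a$. The formula for the trace is Euler's identity. Statement (2) follows from the formula for $\nabla(u)$ and the Cauchy–Schwarz inequality.

For (3), observe that $G\mapsto\nabla(u)G$ is the linear part of $F(G):=J(uG)$. Over $\mathbb C$ there is no conjugate-linear term, because $F(e^{i\theta}G)=e^{i\theta}F(G)$. Since $\mathbb E\|F(G)\|_*^2=\ell(u)^2$, the claim follows from Lemma 7(2), applied to $X^*$ as a real space. ∎

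## 3. The upper bound part of Theorem 3

In this section we fix $X\in\mathcal N_n$. By John's theorem we may assume
$$n^{-1/2}|x|\le\|x\|\le|x|\qquad\text{and}\qquad |y|\le\|y\|_*\le n^{1/2}|y|.\tag{3.1}$$

### 3.1. Balanced operators

For a positive definite matrix $u$ with eigenvalues $s_1,\dots,s_n$ define
$$D_u(s):=\sum_{i=1}^n e^{-L|\log s-\log s_i|}\qquad(s>0).$$
This is a smoothed count of the eigenvalues near $s$. Let $\beta(u):=D_u(u)^{-1/2}$ be the matrix with the same eigenvectors as $u$ and with eigenvalues $D_u(s_i)^{-1/2}$. Since $1\le D_u(s_i)\le n$, we have
$$n^{-1/2}I\preceq\beta(u)\preceq I.\tag{3.2}$$
The map $\beta$ is continuous: if $u_k\to u$, then $D_{u_k}^{-1/2}\to D_u^{-1/2}$ uniformly on compact subsets of $(0,\infty)$.

We call $u$ **balanced** if $\nabla(u)=u^{-1}\beta(u)$.

**Lemma 9.** *There is a balanced operator with all eigenvalues in $[\frac1{4n^2},2n]$.*

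*Proof.* Put $\varepsilon:=1/(4n^2)$, and let $\mathcal D$ be the compact convex set of self-adjoint $u$ with $\varepsilon I\preceq u\preceq2nI$. By Proposition 8,
$$V(u):=\beta(u)-u\nabla(u)$$
is a continuous map from $\mathcal D$ to the self-adjoint matrices. Following Hartman–Stampacchia [10], apply Brouwer's theorem to the map that sends $u$ to the point of $\mathcal D$ nearest to $u+V(u)$. A fixed point $u$ satisfies
$$\operatorname{tr}\big(V(u)(u'-u)\big)\le0\qquad\text{for all }u'\in\mathcal D.\tag{3.3}$$
We show that $u$ is an interior point of $\mathcal D$. Then (3.3) gives $V(u)=0$, which is the claim.

Suppose that $u\xi=\varepsilon\xi$ with $|\xi|=1$. For small $t>0$ we may take $u'=u+t\xi\xi^*$ in (3.3), so $\xi^*V(u)\xi\le0$. By (3.1) we have $\|\xi\|\le1$ and $\ell(u)\le2n\sqrt n$. Together with (3.2) and Proposition 8(2), this gives
$$n^{-1/2}\le\xi^*\beta(u)\xi\le\varepsilon\,\xi^*\nabla(u)\xi\le\varepsilon\,\ell(u)\le\tfrac12n^{-1/2},$$
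a contradiction. Hence all eigenvalues of $u$ exceed $\varepsilon$.

We may therefore take $u'=u-tI$ in (3.3), which gives $\operatorname{tr}V(u)\ge0$. By Proposition 8(1), $\ell(u)^2\le\operatorname{tr}\beta(u)\le n$. If $\xi$ is a unit eigenvector with eigenvalue $s$, then
$$sn^{-1/2}\le\|u\xi\|\le\ell(u)\le n^{1/2}.$$
Thus $s\le n<2n$, and $u$ is an interior point. ∎

### 3.2. Cutting the spectrum

Next we group the eigenvalues so that each weight is controlled by the size of its own group.

**Lemma 10.** *Let $u$ be positive definite with eigenvalues $s_1,\dots,s_n\in[\frac1{4n^2},2n]$. Then $\operatorname{tr}\beta(u)\le CL\sqrt n$. Moreover, $[n]$ can be partitioned into at most $CL$ non-empty sets $I_j$, indexed by integers $j$, such that*
$$e^{j-2}\le s_i\le e^{j+4}\qquad\text{and}\qquad D_u(s_i)\le12\,|I_j|\qquad\text{for all }i\in I_j.$$

*Proof.* For $a\in\mathbb Z$, let the *cell* $a$ consist of all $i$ with $\lfloor L\log s_i\rfloor=a$, and let $n_a$ be its size. At most $CL^2$ cells are non-empty. For $i$ in cell $a$ we have
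$$e^{-1}n_a\le D_u(s_i)\le e\sum_b n_be^{-|a-b|}.\tag{3.4}$$
The left inequality and Cauchy–Schwarz give $\operatorname{tr}\beta(u)\le\sum_a\sqrt{en_a}\le CL\sqrt n$.

For each non-empty cell $a$, choose a cell $b=a^*$ that maximizes $n_be^{-|a-b|/2}$, and among the maximizers one with $n_b$ largest. The maximum is at least $n_a\ge1$, so $|a-a^*|\le2L$. By the right inequality in (3.4), every $i$ in cell $a$ satisfies
$$D_u(s_i)\le e\,n_{a^*}\sum_{b\in\mathbb Z}e^{-|a-b|/2}\le12\,n_{a^*}.$$

We claim that $(a^*)^*=a^*$. Otherwise $b:=(a^*)^*$ satisfies $n_be^{-|a^*-b|/2}\ge n_{a^*}$ and hence $n_b>n_{a^*}$. The triangle inequality then gives $n_be^{-|a-b|/2}\ge n_{a^*}e^{-|a-a^*|/2}$, contrary to the choice of $a^*$.

Let $I_j$ be the union of all non-empty cells $a$ with $\lfloor a^*/L\rfloor=j$. If $I_j$ contains the cell $a$, then by the claim it also contains the cell $a^*$. Hence $n_{a^*}\le|I_j|$. For $i$ in cell $a$ we also have
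$$(j-2)L\le a\le L\log s_i<a+1\le(j+4)L.$$
This proves the bounds on $s_i$, which in turn show that at most $CL$ of the sets $I_j$ are non-empty. ∎

**Proposition 11.** *There is an orthogonal decomposition of $\mathbb K^n$ into at most $CL$ subspaces $E_j$ whose orthogonal projections $P_j$ satisfy*
$$\ell(P_j)\,\ell_*(P_j)\le CL^2\sqrt{n\dim E_j}.$$

*Proof.* Take $u$ from Lemma 9, an orthonormal eigenbasis of $u$, and the partition from Lemma 10. Let $E_j$ be spanned by the eigenvectors with index in $I_j$. We have
$$P_j=u\cdot u^{-1}P_j\qquad\text{and}\qquad P_j=\nabla(u)\cdot\beta(u)^{-1}uP_j,$$
the second identity because $u$ is balanced. The ideal property and Proposition 8(3) give
$$\ell(P_j)\le e^{2-j}\ell(u),\qquad \ell_*(P_j)\le CL\,\ell(u)\,e^{j+4}\sqrt{12|I_j|}.$$
Finally, $\ell(u)^2=\operatorname{tr}\beta(u)\le CL\sqrt n$ by Proposition 8(1) and Lemma 10. ∎

### 3.3. Matching a block with a Hanner space

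For $1\le l\le m$, let $H_{m,l}$ be the $m$-dimensional $\ell_1$-sum of $l$ spaces of type $\ell_\infty$, each of dimension $\lfloor m/l\rfloor$ or $\lceil m/l\rceil$.

**Lemma 12.** *Let $P$ be the orthogonal projection onto a subspace $E\subseteq\mathbb K^n$ of dimension $m\ge1$. There are $l\in[m]$ and an isomorphism $U\colon E\to H_{m,l}$ with*
$$\|UP\colon X\to H_{m,l}\|\cdot\|U^{-1}\colon H_{m,l}\to X\|\le C\Big(L\sqrt n+\frac{\ell(P)\ell_*(P)}{\sqrt m}\Big).$$

*Proof.* By (3.1), $\ell(P)\le\sqrt m$ and $\ell_*(P)\le\sqrt{nm}$. So we may choose
$$l:=\Big\lceil\frac{\ell_*(P)^2}{nL}\Big\rceil\in[m],\qquad k:=\lceil m/l\rceil\le 2m/l.$$
Write $H:=H_{m,l}$, and identify $E$ with Euclidean $\mathbb K^m$ by an isometry. From (3.1) and $\mathbb E\|G\|_\infty\le C\sqrt L$ we obtain these upper bounds:

| $A$ | $PB_X$ | $PB_{X^*}$ | $B_H$ | $B_{H^*}$ |
|---|---|---|---|---|
| $R(A)$ | $\sqrt n$ | $1$ | $\sqrt k$ | $\sqrt l$ |
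| $w(A)$ | $\ell_*(P)$ | $\ell(P)$ | $Ck\sqrt L$ | $Cl\sqrt L$ |

Apply Lemma 7(3) to $U$ and the pair $(PB_X,B_{H^*})$, and to $U^{-1}$ and the pair $(B_H,PB_{X^*})$. By Markov's inequality, some $U$ satisfies both
$$\|UP\|\le C\sqrt{l/m}\,\big(\sqrt{nlL}+\ell_*(P)\big)\qquad\text{and}\qquad\|U^{-1}\|\le C\sqrt{k/m}\,\big(\ell(P)+\sqrt{kL}\big).$$
Since $\ell_*(P)\le\sqrt{nlL}$ and $kl\le2m$, the product is at most
$$C\,\frac{\sqrt{nlL}\;\ell(P)}{\sqrt m}+CL\sqrt n.$$
If $l=1$, the first term is at most $C\sqrt{nL}$. If $l\ge2$, then $\sqrt{nlL}\le\sqrt2\,\ell_*(P)$. The claim follows in both cases. ∎

*Proof of Theorem 4.* Apply Lemma 12 to each subspace $E_j$ of Proposition 11. After rescaling, we obtain isomorphisms $T_j$ from $E_j$ onto spaces $H_j$ of the form $H_{m,l}$ with
$$\|T_jP_j\colon X\to H_j\|=1,\qquad\|T_j^{-1}\colon H_j\to X\|\le CL^2\sqrt n.$$
Let $H$ be the $\ell_\infty$-sum of the $H_j$ and put $Tx:=(T_jP_jx)_j$. Then $\|T\|\le1$ and $\|T^{-1}\|\le\sum_j\|T_j^{-1}\|\le CL^3\sqrt n$. ∎

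## 4. The lower bound part of Theorem 3

We show that a space in $\mathcal M_n$ is robustly determined by $n^2$ of its extreme points. Consequently, $\mathcal M_n$ is too small to approximate all spaces well.

This kind of counting, based on rounding a basis of nearly maximal determinant, was used by Rothvoß [21] and Briët–Dadush–Pokutta [3] for extension complexity. The quadratic equations below also underlie the semidefinite description of 2-level polytopes in [9]. Our test spaces are of the type used to estimate the metric entropy of $\mathcal N_n$; see [19].

Let $Q\subset\mathbb K^n$ be the unit ball of a space in $\mathcal M_n$. A **frame** of $Q$ is a tuple $(x_1,\dots,x_{n^2})$ of extreme points such that every extreme point $x$ of $Q$ satisfies
$$xx^*=\sum_jc_j\,x_jx_j^*\qquad\text{for some }c_j\in[-2,2]\text{ with }\sum_jc_j=1.$$

**Lemma 13.** *Every such $Q$ has a frame. If $Q'\supseteq\delta B_2$ is a second such ball, and $Q$ and $Q'$ have frames with $|x_j-x_j'|\le\delta/(2n^2)$ for all $j$, then $Q\subseteq2Q'$.*

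*Proof.* The matrices $xx^*$, with $x$ extreme in $Q$, form a bounded set. They span a real space of dimension at most $n^2$. Choose a basis among them whose determinant, in absolute value, is at least half the supremum over all such bases. By Cramer's rule all coefficients satisfy $|c_j|\le2$. Evaluating the quadratic forms at an extreme point of the dual ball and using (1.1) gives $\sum_jc_j=1$. If the basis has fewer than $n^2$ elements, repeat one of them with coefficient zero.

For the second claim, let $x$ be extreme in $Q$ and let $f$ be extreme in the dual ball of $Q'$. Then $|f|\le1/\delta$ and $|\langle x_j',f\rangle|=1$. Hence $|\langle x_j,f\rangle|=1+\theta_j$ with $|\theta_j|\le1/(2n^2)$, and
$$|\langle x,f\rangle|^2=\sum_jc_j(1+\theta_j)^2\le1+\sum_j2\cdot3|\theta_j|\le4.$$
This holds for all such $x$ and $f$, so $Q\subseteq2Q'$. ∎

*Proof of Theorem 3 (the lower bound).* We may assume that $n$ is large. Put $\delta:=\sqrt{20L/n}<1$ and $N:=n^4$. There are unit vectors $z_1,\dots,z_N$ with $|\langle z_i,z_j\rangle|\le\delta$ for $i\ne j$. Indeed, for normalized random sign vectors each pair fails with probability at most $2n^{-10}$, by Hoeffding's inequality.

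For $A\subseteq[N]$, let $K_A$ be the absolutely convex hull of $\delta B_2\cup\{z_i:i\in A\}$. If $i\notin A$, then $|\langle x,z_i\rangle|\le\delta$ for all $x\in K_A$. Therefore
$$z_i\notin tK_A\qquad\text{for all }i\notin A\text{ and }0<t<1/\delta.\tag{4.1}$$

Suppose that each of the spaces with unit ball $K_A$ has distance less than $1/(2\delta)$ from $\mathcal M_n$. Then there are $t<1/(2\delta)$ and unit balls $Q_A$ of spaces in $\mathcal M_n$ with $K_A\subseteq Q_A\subseteq tK_A$. In particular, $\delta B_2\subseteq Q_A\subseteq\delta^{-1}B_2$. Fix a frame for each $Q_A$.

Partition $\delta^{-1}B_2$ into at most $(Cn^3)^{2n}$ sets of diameter at most $\delta/(2n^2)$. Recording which of these sets contains each frame vector sorts the frames into at most $\exp(Cn^3L)<2^N$ classes. So two distinct sets $A,A'$ have frames in the same class, and we may assume that there is an $i\in A\setminus A'$. By Lemma 13,
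$$z_i\in Q_A\subseteq2Q_{A'}\subseteq2tK_{A'},$$
which contradicts (4.1). ∎

## 5. Spaces of perfect graphs

In this section $\mathbb K=\mathbb R$. We use the following standard facts about a perfect graph $\Gamma$.

- Its complement $\bar\Gamma$ is perfect [15], so the vertices can be partitioned into $\alpha(\Gamma)$ cliques. Here $\alpha$ is the stability number.
- The unit ball of $X_\Gamma$ is the convex hull of the signed indicator vectors of stable sets [4]. The dual ball is the convex hull of the signed indicator vectors of cliques. Thus $X_\Gamma^*=X_{\bar\Gamma}$.
- Induced subgraphs correspond to coordinate subspaces, and coordinate projections have norm one.

As in the classical work on symmetric and unconditional spaces [14, 23], we use block diagonal orthogonal matrices. For a power of two $k$, we call $\Gamma$ **$k$-tiled** if $\alpha(\Gamma)\le8k$ and the vertices are partitioned into stable sets of size $k$, the *tiles*.

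**Lemma 14.** *If $\Gamma$ and $\Gamma'$ are perfect graphs on $m$ vertices that are $k$-tiled and $k'$-tiled respectively, then*
$$d(X_\Gamma,X_{\Gamma'})\le C\log(2m)\big(\sqrt{kk'}+\sqrt m\big).$$

*Proof.* Assume $k\ge k'$, and put $q:=k/k'$ and $\rho:=\sqrt{2\log(8k)/k}$. There is an orthogonal $k\times k$ matrix $U$ such that
$$|\langle Ux,y\rangle|\le\rho\sqrt{ab(a+b)}\le\rho\,(a\sqrt b+b\sqrt a)\tag{5.1}$$
for all $x,y\in\{0,\pm1\}^k$ with $a$ and $b$ non-zero entries, respectively. Indeed, for Haar distributed $U$ a fixed pair with $a,b\ge1$ fails with probability at most $2(8k)^{-(a+b)}$, by the standard bound on spherical caps. There are at most $(2k)^{a+b}$ such pairs, and $2\sum_{a,b\ge1}4^{-(a+b)}<1$.

Arrange the tiles of $\Gamma'$ in groups of $q$ and match these groups with the tiles of $\Gamma$. Let $T$ act as $U$ between each tile and its group.

A stable set of $\Gamma$ has $a_t$ vertices in the $t$-th tile, where $\sum_ta_t\le8k$. A clique of $\Gamma'$ has at most $q$ vertices in each group. There are $m/k$ tiles, so (5.1) and Cauchy–Schwarz give
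$$\|T\|\le\rho\big(8k\sqrt q+q\sqrt{8m}\big).$$
A stable set of $\Gamma'$ has at most $8k'$ vertices, and a clique of $\Gamma$ meets each tile at most once. All entries of $U$ are at most $2\rho$ in absolute value by (5.1), so $\|T^{-1}\|\le16k'\rho$. Multiplying the two bounds proves the claim. ∎

**Lemma 15.** *For every perfect graph $\Gamma$ on $m\ge1$ vertices there are powers of two $k,\lambda$ with $k\lambda\le m$ such that $\Gamma$ has a $k$-tiled induced subgraph and $\bar\Gamma$ has a $\lambda$-tiled induced subgraph, each with at least $cm/\log(2m)$ vertices.*

*Proof.* Repeatedly remove a maximum stable set. For some power of two $k$, the removed sets with size in $[k,2k)$ cover at least $m/(1+\log_2m)$ vertices. Let $p$ be their number. Keep $k$ vertices from each of them, and let $\Gamma_1$ be the induced subgraph. The first of these sets was a maximum stable set of a graph containing $\Gamma_1$, so $\alpha(\Gamma_1)<2k$. Thus $\Gamma_1$ is $k$-tiled. It has $pk\ge cm/\log(2m)$ vertices, and its cliques have size at most $p$.

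Partition $\Gamma_1$ into fewer than $2k$ cliques. Those of size less than $p/4$ cover fewer than $pk/2$ vertices, so at least $k/2$ of the cliques have size at least $p/4$. Choose a power of two $\lambda$ with $p/8\le\lambda\le\lceil p/4\rceil$, and keep $\lambda$ vertices from each of these large cliques. In $\bar\Gamma$ they induce a $\lambda$-tiled graph with at least $pk/16$ vertices. Finally, $k\lambda\le kp\le m$. ∎

*Proof of Theorem 5.* We first show that any two perfect graphs on $m\le n$ vertices have induced subgraphs of a common size at least $cm/L$ whose spaces are at distance at most $CL\sqrt m$.

Take $k,\lambda$ and $k',\lambda'$ from Lemma 15. Then $kk'\le m$ or $\lambda\lambda'\le m$. Passing to complements dualizes the spaces and preserves distances, so we may assume $kk'\le m$. Let $m_0$ be the largest power of two not exceeding the size of either tiled subgraph. Shrink each subgraph to $m_0$ vertices, either by discarding whole tiles or by keeping part of a single tile. Both remain tiled, with tiles no larger than before, and Lemma 14 gives the claim.

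Now remove the two subgraphs and repeat, starting from $\Gamma$ and $\Gamma'$. Before step $t=0,1,\dots$ there remain $n_t\le(1-c/L)^tn$ vertices. Step $t$ gives an isomorphism $T_t$ between coordinate subspaces, which we scale so that
$$\|T_t\|=\|T_t^{-1}\|\le CL^{1/2}n_t^{1/4}.$$
The direct sum of the $T_t$ and its inverse both have norm at most $CL^{1/2}\sum_tn_t^{1/4}\le CL^{3/2}n^{1/4}$. ∎

## 6. Open questions

### 6.1. The logarithmic factors

Theorem 3 determines the exponent in Problem 1 but leaves a gap of $\log^{7/2}n$. We do not expect the power of the logarithm in Theorem 4 to be optimal.

**Question 16.** Is every $n$-dimensional normed space within distance $C\sqrt n$ of a Hanner space?

### 6.2. The diameter without an unconditional basis

Theorem 5 does not settle Problem 2 for all of $\mathcal M_n$. Its proof uses coordinate projections, and we have no substitute for them in a general centrally symmetric 2-level polytope.

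**Question 17.** Are any two centrally symmetric 2-level polytopes in $\mathbb R^n$ at Banach–Mazur distance at most $n^{1/2+o(1)}$?
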